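\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}\newcommand{\HH}{\mathrm H}
\newcommand{\pp}{\mathsf p}\newcommand{\mm}{\mathsf m}
\newcommand{\la}{\lambda}\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}\,}
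\newcommand{\SU}{\mathrm{SU}}\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bss}{\mathrm{Bun}^{\rm ss}}\newcommand{\Det}{\mathrm{Det}}
\newcommand{\AB}{\omega_{\rm AB}}

\begin{document}

\begin{center}
{\LARGE Affine fusion rules and their multiplicities\\[.3em] from gerbe 2-morphisms}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Runkel and Suszek showed that a fusion coefficient of
$\widehat{\mathfrak{su}}(2)_k$ is non-zero exactly when two trivialisations of
a gerbe are 2-isomorphic. We extend this to all compact simple simply connected
groups, all levels and any number of weights, and we include multiplicities:
the fusion coefficient is the dimension of a space of polarised 2-morphisms
between the two trivialisations. We also compute the obstruction to a
2-isomorphism over a diagonal conjugation orbit. For $\SU(r)$, it vanishes on
some orbit if and only if the fusion coefficient is non-zero. For a general
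group, it vanishes on some orbit if and only if the coefficient is non-zero
after every sufficiently large rescaling of the weights and the level. An
example for $G_2$ shows that the rescaling cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact simple simply connected Lie group and $k$ a positive
integer. Write $P^k_+$ for the set of dominant weights of level at most $k$. It
labels the integrable highest-weight modules of $\widehat{\mathfrak g}_k$. For
$n\ge2$ and $\vec\la=(\la_1,\dots,\la_n)\in(P^k_+)^n$, the fusion coefficients
are defined by
\begin{equation}
[\la_1]*\dots*[\la_n]=\sum_{\nu\in P^k_+}N_{\vec\la}^{\nu}\,[\nu]\,.
\end{equation}
The number $N_{\vec\la}^\nu$ is the dimension of the space of conformal blocks
on $\bP^1$ with weights $\la_1,\dots,\la_n,\nu^*$ \cite{Bv}. Let
$N_{\vec\la}^\nu(\ell)$ be the coefficient obtained by multiplying all weights
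and the level by $\ell\ge1$, and put
\begin{equation}
V=\{\,(\vec\la,\nu)\mid N_{\vec\la}^\nu\ne0\,\}\,,\qquad
V_\infty=\{\,(\vec\la,\nu)\mid N_{\vec\la}^\nu(\ell)\ne0
\text{ for all large }\ell\,\}\,.
\end{equation}

In the quantum Wess--Zumino--Witten model, these coefficients count junctions
of maximally symmetric defect lines. In the classical model, a junction is
described by a 2-isomorphism of gerbe data. We want to determine how much of
the former is recorded by the latter.

Let $\cC_\la$ be the conjugacy class of $t_\la=\exp(\la/k)$. Denote by
$\pp_i,\mm:G^n\to G$ the projections and the product, and set
\begin{equation}
\cT=\pp_1^{-1}(\cC_{\la_1})\cap\dots\cap\pp_n^{-1}(\cC_{\la_n})\cap
\mm^{-1}(\cC_\nu)\,.
\end{equation}
The group $G$ acts on $\cT$ by diagonal conjugation. By \cite{TW} and
\cite[Thm.\,5.2]{BK},
\begin{equation}\label{eq:polytope}
\cT\neq\emptyset\quad\Longleftrightarrow\quad
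N_{\vec\la}^\nu(\ell)\ne0\ \text{ for some }\ell\ge1\,.
\end{equation}

The $k$-th power $\cG$ of the basic gerbe on $G$ has a trivialisation
$\Phi_\la:\cG|_{\cC_\la}\to\cI(\omega_\la)$ for each $\la\in P_+^k$. Over $G^n$
there is a 1-isomorphism
$\cM:\pp_1^*\cG\star\dots\star\pp_n^*\cG\to\mm^*\cG\star\cI(\rho)$. Over any
manifold mapping to $\cT$, the source of $\cM$ therefore has two
trivialisations,
\begin{equation}
\Psi_1=\pp_1^*\Phi_{\la_1}\star\dots\star\pp_n^*\Phi_{\la_n}\,,\qquad
\Psi_2=(\mm^*\Phi_\nu\star{\rm id}_{\cI(\rho)})\circ\cM\,.
\end{equation}
A \emph{fusion 2-isomorphism} is a 2-isomorphism $\Psi_1\Rightarrow\Psi_2$. For
$G=\SU(2)$ and $n=2$, Runkel and Suszek \cite[Thm.\,1.1]{RS} proved that the
triples with $\cT\neq\emptyset$ that admit one over $\cT$ are exactly those in
$V$. They asked how this extends to other groups, whether multiplicities can be
seen, and whether there is a conceptual proof.

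In their case $\cT$ is a single orbit. In general it is a singular union of
orbits, and the 2-forms of $\Psi_1$ and $\Psi_2$ need not agree on it. They do
agree on each orbit, so we define
\begin{equation}
V_\cG=\{\,(\vec\la,\nu)\mid\text{a fusion 2-isomorphism exists over some orbit in }\cT\,\}\,.
\end{equation}

To see multiplicities, we let the orbit vary. Dropping unitarity and
compatibility with connections from the definition of a 2-isomorphism gives
what we call a \emph{smooth 2-morphism}. The smooth 2-morphisms
$\Psi_1\Rightarrow\Psi_2$ are the sections of a Hermitian line bundle $\cF$
with connection $\nabla$. Let $\cT^\circ\subset\cT$ be the set of points whose
stabiliser is smallest up to conjugacy. It is a connected manifold, open and
dense in $\cT$. Fix $n+1$ distinct points of $\bP^1$; for $n=2$ this choice is
immaterial. A point of $\cT$ is the holonomy of a flat connection on their
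complement. A tangent vector $v$ to $\cT^\circ$ then has a harmonic
representative $[v]$, on which the Hodge operator $*$ acts
(Section~\ref{sec:bundles}). We call a smooth 2-morphism $\varphi$ over
$\cT^\circ$ \emph{polarised} if
\begin{equation}\label{eq:pol}
\nabla_{v'}\varphi=i\,\nabla_v\varphi\qquad\text{whenever}\qquad[v']=*[v]\,.
\end{equation}
Vectors tangent to orbits have $[v]=0$. A polarised 2-morphism thus restricts
on each orbit to zero or to a multiple of a fusion 2-isomorphism. Let
$\cH_{\vec\la}^\nu$ be the vector space of bounded polarised 2-morphisms. Our
main results are the following.

\begin{Thm}\label{thm:mult}
For all $G$, $k$, $n$, $\vec\la$ and $\nu$, the space $\cH_{\vec\la}^\nu$ is
isomorphic to the space of conformal blocks. In particular,
$\dim\cH_{\vec\la}^\nu=N_{\vec\la}^\nu$.
\end{Thm}

\begin{Thm}\label{thm:iso}
\begin{itemize}
\item[(a)] For every $G$, we have $V\subset V_\cG=V_\infty$.
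\item[(b)] For $G=\SU(r)$, we have $V=V_\cG$. If $(\vec\la,\nu)\in V$, a fusion
2-isomorphism exists over every orbit in $\cT$.
\item[(c)] Let $\cT\ne\emptyset$. A fusion 2-isomorphism exists over the whole
of $\cT^\circ$ if and only if $N_{\vec\la}^\nu(\ell)=1$ for all $\ell\ge1$. For
$\SU(r)$, this is equivalent to $N_{\vec\la}^\nu=1$.
\item[(d)] For $G=G_2$, $n=2$ and $k\ge4$, we have $V\ne V_\cG$.
\end{itemize}
\end{Thm}

Each theorem contains that of \cite{RS} as the case $G=\SU(2)$, $n=2$. The
obstruction over a given orbit is computed in Proposition~\ref{prop:orbit}. The
parity rule of $\SU(2)$ is replaced by one root-lattice condition for each
connected subgroup of maximal rank that contains the holonomies.

\medskip

Several ingredients come from earlier work. Fuchs, Schweigert and Waldorf
\cite{FSW} recognised the difference of the 2-forms of $\Psi_1$ and $\Psi_2$ as
the symplectic form of Chern--Simons theory, and pointed to quantisation as the
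source of the fusion rules. Suszek \cite{Su} developed the junction geometry
for general groups and valences, and raised the question of matching
2-isomorphisms with the Verlinde spaces. Carey and Wang \cite{CW} and
Meinrenken \cite{Me2} obtain the fusion ring from gerbe data through index
theory. The algebraic description of conformal blocks that we use is due to
Laszlo and Sorger \cite{LS}, and its restriction to semistable bundles to
Teleman \cite{Te}. The closest precursor of Theorem~\ref{thm:mult} known to us
is \cite[Thm.\,4.4]{An}, which identifies conformal blocks with sections of the
Chern--Simons line bundle for $\SU(r)$ and regular weights. Our proof treats the
bundle defined by the gerbe, for all groups and all weights, including those
for which it does not descend to $\cT/G$. The statements about $\SU(r)$ in
Theorem~\ref{thm:iso} combine our results with Belkale's quantum saturation and
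Fulton theorems. Finally, condition \eqref{eq:pol} is borrowed from geometric
quantisation, which \cite{RS} avoided. The statements of
Theorem~\ref{thm:iso} and Proposition~\ref{prop:orbit} do not involve it.

\medskip

Section~\ref{sec:gerbe} gives a formula for the holonomy of $\cF$. We evaluate
it on orbits in Section~\ref{sec:orbit} and on arbitrary loops in
Section~\ref{sec:trans}. Section~\ref{sec:bundles} identifies $\cF$ with a root
of a determinant bundle, and Section~\ref{sec:fusion} proves the two theorems.

\section{The gerbe and the fusion bundle}\label{sec:gerbe}

Fix a maximal torus $T$ with Lie algebra $\mathfrak t$. Normalise the invariant
inner product so that the shortest non-zero vectors of
$Q^\vee=\ker(\exp|_{\mathfrak t})$ have square length 2, and use it to identify
$\mathfrak t$ with its dual. The coroot, root and weight lattices then satisfy
$Q^\vee\subset Q\subset P$, and $\la\in P$ gives the character
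$\exp\zeta\mapsto e^{2\pi i\ip{\la,\zeta}}$. The highest root is $\vartheta$.
Recall that $G$ is 2-connected and that the centraliser of each element is
connected. Hence conjugacy classes are simply connected.

The curvature of a line bundle will mean its Chern form, so the holonomy around
the boundary of a disc $D$ is $\exp(2\pi i\int_D{\rm curv})$. Our forms are
those of \cite{RS} divided by $2\pi$. The pairing of $\mathfrak g$-valued forms
includes the wedge product.

\subsection*{Differential forms}

In terms of the Maurer--Cartan forms, and for $\zeta\in\mathfrak g$, put
\[
\HH=-\tfrac k{12}\ip{\theta_L,[\theta_L,\theta_L]}\,,\qquad
\rho_2=-\tfrac k2\ip{\pp_1^*\theta_L,\pp_2^*\theta_R}\,,\qquad
\kappa_\zeta=\tfrac k2\ip{\theta_L+\theta_R,\zeta}\,.
\]
The form $\omega_\la$ on $\cC_\la$ is the one whose pullback along
$a\mapsto\Ad_at_\la$ is $-\frac k2\ip{\theta_L,\Ad_{t_\la}\theta_L}$. On $G^n$,
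let $\rho=\sum_{j=2}^n(g_1\cdots g_{j-1},g_j)^*\rho_2$. Write $\iota_\zeta$ for
contraction with the generator of conjugation by $\exp t\zeta$. We have the
standard identities \cite{AMM}
\begin{gather}
\dd\omega_\la=\HH|_{\cC_\la}\,,\qquad
\textstyle\sum_i\pp_i^*\HH=\mm^*\HH+\dd\rho\,,\label{eq:PW}\\
\iota_\zeta\HH=-\dd\kappa_\zeta\,,\qquad
\iota_\zeta\omega_\la=\kappa_\zeta|_{\cC_\la}\,,\qquad
\iota_\zeta\rho=\textstyle\sum_i\pp_i^*\kappa_\zeta-\mm^*\kappa_\zeta\,.\label{eq:mom}
\end{gather}
On $X=\cC_{\la_1}\times\dots\times\cC_{\la_n}$, the form
$\sigma=\sum_i\pp_i^*\omega_{\la_i}-\rho$ therefore satisfies
\begin{equation}\label{eq:sigma}
\dd\sigma=\mm^*\HH\,,\qquad\iota_\zeta\sigma=\mm^*\kappa_\zeta\,.
\end{equation}

\subsection*{The fusion bundle and its holonomy}

The gerbe $\cG$ has curvature $\HH$ \cite{Me1}. The 1-isomorphisms $\Phi_\la$
and $\cM$ exist \cite{Ga,Wa2}, and they are unique up to 2-isomorphism because
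their bases are simply connected. We use only two further facts about gerbes
\cite{Wa1,Ga}.
\begin{itemize}
\item[(G1)] Two trivialisations $\Psi,\Psi'$ of a gerbe, with 2-forms
$\beta,\beta'$, determine a Hermitian line bundle ${\rm Hom}(\Psi,\Psi')$ with
connection of curvature $\beta'-\beta$. This is compatible with pullback and
composition. Its sections are the smooth 2-morphisms, and its parallel unit
sections are the 2-isomorphisms.
\item[(G2)] If a closed oriented surface maps to $G$ as the boundary of a
3-chain $B$, then the 2-form $\beta$ of any trivialisation of the pullback of
$\cG$ satisfies $\int\beta\equiv\int_B\HH\pmod\bZ$.
\end{itemize}
A map from a manifold to $\cT$ is called smooth if it is smooth as a map to
$G^n$. Over such a manifold we set $\cF={\rm Hom}(\Psi_1,\Psi_2)$. Its
curvature is $\Omega=\mm^*\omega_\nu-\sigma$.

\begin{Lem}\label{lem:hol}
Let $x$ be a smooth loop in $\cT$. Choose a disc $D$ in $X$ bounding $x$, a
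disc $D_0$ in $\cC_\nu$ bounding $\mm\circ x$, and a 3-chain $B$ in $G$ with
$\partial B=\mm\circ D-D_0$. The holonomy of $\cF$ along $x$ is
\begin{equation}\label{eq:hol}
\exp2\pi i\Bigl(\int_B\HH-\int_D\sigma+\int_{D_0}\omega_\nu\Bigr)\,.
\end{equation}
\end{Lem}

\begin{proof}
Compose $\Psi_1$ and $\Psi_2$ with $\cM^{-1}$ and multiply by $\cI(-\rho)$.
This does not change $\cF$. It turns $\Psi_1$ into a trivialisation $\Psi'$ of
$\mm^*\cG$ with 2-form $\sigma$, defined on all of $X$, and it turns $\Psi_2$
into $\mm^*\Phi_\nu$. We may take both discs radially constant near the
boundary, so that $\mm\circ D$ and $D_0$ glue to a smooth sphere in $G$. Choose
a trivialisation $\Psi$ of $\cG$ over this sphere, with 2-form $\beta$. On the
equator,
$\cF={\rm Hom}(\Psi',\Psi)\otimes{\rm Hom}(\Psi,\Phi_\nu)$. The first factor
extends over $D$ and the second over $D_0$. The holonomy is thus
$\exp2\pi i\bigl(\int_D(\beta-\sigma)+\int_{D_0}(\omega_\nu-\beta)\bigr)$, and
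(G2) gives \eqref{eq:hol}.
\end{proof}

All forms in \eqref{eq:hol} are multiplied by $\ell$ when the weights and the
level are. Such a rescaling therefore leaves $\cT$ unchanged and replaces $\cF$
by $\cF^{\ell}$.

\section{The obstruction over an orbit}\label{sec:orbit}

Let $x=(g_1,\dots,g_n)\in\cT$ have stabiliser $K_x$. By \eqref{eq:mom} and
\eqref{eq:sigma}, $\iota_\zeta\Omega=0$, so $\cF$ is flat on the orbit
$G/K_x$. The fundamental group of the orbit is $\pi_0(K_x)$. The holonomy is
hence a character
\[
\chi_x:K_x\to{\rm U}(1)
\]
which is trivial on the identity component. The value $\chi_x(\exp\zeta)$ is
the holonomy along $t\mapsto\Ad_{\exp t\zeta}x$, $t\in[0,1]$. A fusion
2-isomorphism exists over the orbit if and only if $\chi_x=1$, and it is then
unique up to a phase.

Let $L\subset G$ be a closed connected subgroup of maximal rank containing all
$g_i$. After conjugating $x$ and $L$, assume $T\subset L$, and let $Q_L$ be the
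lattice spanned by the roots of $L$. Choose lifts $\tilde g_i$ to the universal
cover $\tilde L$, and put $\tilde g_0=\tilde g_1\cdots\tilde g_n$. Each
$\tilde g_i$ is conjugate in $\tilde L$ to $\exp_{\tilde L}\xi_i$ for some
$\xi_i\in\mathfrak t$. Writing $\la_0=\nu$ and $W$ for the Weyl group of $G$,
we have $k\xi_i\in W\la_i+kQ^\vee\subset P$. Set
\begin{equation}
\delta_L=k\,(\xi_0-\xi_1-\dots-\xi_n)\in P\,.
\end{equation}

\begin{Prop}\label{prop:orbit}
On the centre of $L$, the character $\chi_x$ is given by the weight $\delta_L$.
A fusion 2-isomorphism exists over the orbit of $x$ if and only if
$\delta_L\in Q_L$ for every such subgroup $L$.
\end{Prop}

\begin{proof}
Let $\zeta\in\mathfrak t$ with $\exp\zeta$ central in $L$. Conjugating
$\tilde g_i$ along a path in $\tilde L$ gives a path from $\tilde g_i$ to
$\exp_{\tilde L}\xi_i$. Let $\eta_i$ be its image in $L\cap\cC_{\la_i}$, and
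put $\eta=(\eta_1,\dots,\eta_n)$. Let $\varsigma$ be the exponential of the
segment from $\xi_1+\dots+\xi_n$ to $\xi_0$. The loop
$\mm\circ\eta+\varsigma-\eta_0$ lifts to a closed loop in $\tilde L$, so it
bounds a disc $E$ in $L$.

For a chain $c$ in $L$ or $L^n$, let $Rc$ be the chain on $S^1\times c$ given
by $(t,y)\mapsto\Ad_{\exp t\zeta}y$. Then $\partial Rc=-R\,\partial c$, and
$\int_{Rc}\alpha=\int_c\iota_\zeta\alpha$ for invariant forms $\alpha$. Chains
in the torus are not moved by this rotation. So in Lemma~\ref{lem:hol} we may
take $D=R\eta$, $D_0=R\eta_0$ and, up to a degenerate chain, $B=-RE$. By
\eqref{eq:mom} and \eqref{eq:sigma}, the bracket in \eqref{eq:hol} equals
\[
\int_E\dd\kappa_\zeta-\int_{\mm\circ\eta}\kappa_\zeta+\int_{\eta_0}\kappa_\zeta
=\int_\varsigma\kappa_\zeta=\ip{\delta_L,\zeta}\,.
\]
This proves the first claim. A weight is trivial on the centre of $L$ exactly
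when it lies in $Q_L$. Finally, every $h\in K_x$ is central in one of the
subgroups under consideration, namely the centraliser of $h$.
\end{proof}

\begin{Cor}\label{cor:SU}
For $G=\SU(r)$ and any $x\in\cT$, a fusion 2-isomorphism exists over the orbit
of $x$ if and only if $\nu-\la_1-\dots-\la_n\in Q$.
\end{Cor}

\begin{proof}
The centraliser of $\{g_1,\dots,g_n\}$ in ${\rm U}(r)$ is a product of unitary
groups, so it is connected. Its quotient by the scalars is $K_x/Z(G)$. Hence
$Z(G)$ meets every component of $K_x$, and only $L=G$ has to be tested. In that
case $\delta_G\equiv\nu-\sum_i\la_i$ modulo $Q$.
\end{proof}

For $r=n=2$, this is the parity rule of \cite{RS}.

\section{Transgression to flat connections}\label{sec:trans}

We now express the holonomy of $\cF$ along an arbitrary loop as a symplectic
area. The 2-form on paths used for this purpose is a version of the one in
\cite{AMM}.

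\subsection*{A 2-form on paths}

Consider a family of connections $A$ along a path $\gamma$, depending smoothly
on a point of a manifold $S$. Solve $u^{-1}\partial_tu=A(\dot\gamma)$ with
$u(0)=e$, and call $g_\gamma=u(1):S\to G$ the holonomy. With
$b=(\dd_Su)\,u^{-1}$, define
\[
\varpi_\gamma=\tfrac k2\int_0^1\ip{b,\partial_tb}\,\dd t\ \in\ \Omega^2(S)\,.
\]

\begin{Lem}\label{lem:varpi}
\begin{itemize}
\item[(a)] $\dd_S\varpi_\gamma=g_\gamma^*\HH$.
\item[(b)] $\varpi_{\gamma\gamma'}=\varpi_\gamma+\varpi_{\gamma'}-(g_\gamma,g_{\gamma'})^*\rho_2$.
\item[(c)] If $\gamma=c\,\partial\,c^{-1}$, where the connection along the loop
$\partial$ is $(\la/k)\,\dd t$ for all parameter values, then
$\varpi_\gamma=g_\gamma^*\omega_\la$.
\end{itemize}
\end{Lem}

\begin{proof}
From $\dd_Sb=\frac12[b,b]$ we get
$\dd_S\ip{b,\partial_tb}=-\frac16\partial_t\ip{b,[b,b]}$, which gives (a). On
the second half of $\gamma\gamma'$, the form $b$ equals
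$g_\gamma^*\theta_R+\Ad_{g_\gamma}b'$, where $b'$ belongs to $\gamma'$. This
gives (b). For (c), put $a=g_c$. We have $\varpi_\partial=0$ and
$\varpi_{cc^{-1}}=0$, and also $(a,a^{-1})^*\rho_2=0=(a,t_\la)^*\rho_2$. So (b)
yields $\varpi_{c^{-1}}=-\varpi_c$ and then
\[
\varpi_\gamma=-(at_\la,a^{-1})^*\rho_2
=-\tfrac k2\,a^*\ip{\theta_L,\Ad_{t_\la}\theta_L}=g_\gamma^*\omega_\la\,.\qedhere
\]
\end{proof}

\subsection*{Holonomy as an area}

Let $z_0,\dots,z_n\in\bP^1$ be the chosen points, and let $\Sigma$ be the
complement of small open discs around them. The boundary circles
$\partial_1,\dots,\partial_n$ run anticlockwise around their points, and
$\partial_0$ runs clockwise. Let $t_i\in\mathbb R/\bZ$ be the corresponding
angles. Join a base point $o$ to the $\partial_i$ by arcs $c_i$, and put
$\gamma_i=c_i\partial_ic_i^{-1}$. Choose the arcs so that cutting along them
leaves a disc $\hat\Sigma$ with oriented boundary
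$\gamma_0(\gamma_1\cdots\gamma_n)^{-1}$.

Call $A\in\Omega^1(\Sigma,\mathfrak g)$ \emph{standard} if it equals
$(\la_i/k)\,\dd t_i$ on a fixed collar of each $\partial_i$. The holonomies of
a standard flat connection along $\gamma_1,\dots,\gamma_n$ form a point of
$\cT$. The Atiyah--Bott form on $\Omega^1(\Sigma,\mathfrak g)$ is
$\AB(a,a')=k\int_\Sigma\ip{a,a'}$.

\begin{Prop}\label{prop:area}
Every smooth loop $x$ in $\cT$ lifts to a loop of standard flat connections
such that the holonomy of $\cF$ along $x$ is $\exp(2\pi i\int\AB)$. The
integral is over any disc in $\Omega^1(\Sigma,\mathfrak g)$ that bounds the
lift.
\end{Prop}

\begin{proof}
Extend $x$ to a map $E=(E_1,\dots,E_n)$ from a disc $\Delta$ to $G^n$. The
associated family of flat bundles over $\Delta\times\Sigma$ is trivial as a
$G$-bundle. So there is a family $A_y$, $y\in\Delta$, of flat connections with
holonomies $E(y)$. Since centralisers are connected, loops in $\cC_{\la_i}$
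lift along $a\mapsto\Ad_at_{\la_i}$. Hence there is a gauge transformation on
$\partial\Delta\times({\rm collars})$ which makes $A_y$ standard. Extend it by
$e$ on $\Delta\times\{o\}$. Its domain has the homotopy type of a 2-complex, so
it is null-homotopic and extends to $\Delta\times\Sigma$. We may thus assume
that $A_y$ is standard for $y\in\partial\Delta$. Put $E_0=\mm\circ E$, which is
the holonomy along $\gamma_0$, and let $\varpi_i=\varpi_{\gamma_i}$ for this
family.

Next, extend $A_y|_{c_i}$ from $\partial\Delta$ to $\Delta$, and combine it
with $(\la_i/k)\,\dd t_i$ along $\partial_i$. This gives a second family of
connections along $\gamma_i$, whose holonomy is a disc $D_i$ in $\cC_{\la_i}$.
The two families agree over $\partial\Delta$. Interpolating linearly between
them and taking holonomies gives a 3-chain $B_i$ with $\partial B_i=D_i-E_i$.
By Lemma~\ref{lem:varpi}(a) and (c),
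\[
\int_{B_i}\HH=\int_{D_i}\omega_{\la_i}-\int_\Delta\varpi_i\,.
\]
Apply Lemma~\ref{lem:hol} with $D=(D_1,\dots,D_n)$, $D_0$ and
$B=\mm\circ(B_1,\dots,B_n)-B_0$. By \eqref{eq:PW},
\[
\int_B\HH=\sum_{i=1}^n\int_{B_i}\HH-\int_D\rho+\int_E\rho-\int_{B_0}\HH\,.
\]
Using Lemma~\ref{lem:varpi}(b), the bracket in \eqref{eq:hol} becomes
\[
\int_\Delta\Bigl(\varpi_0-\sum_{i=1}^n\varpi_i+E^*\rho\Bigr)
=\int_\Delta\bigl(\varpi_{\gamma_0}-\varpi_{\gamma_1\cdots\gamma_n}\bigr)\,.
\]
On $\hat\Sigma$ write $A=u^{-1}\dd u$, with $u=e$ at the corner where
$\gamma_0$ and $\gamma_1$ begin. For a tangent vector $v$ to $\Delta$, the
function $b_v=(\partial_vu)u^{-1}$ satisfies $\dd b_v=\Ad_u\partial_vA$. By
Stokes' theorem, the last integrand takes on $(v,v')$ the value
\[
\tfrac k2\oint_{\partial\hat\Sigma}\bigl(\ip{b_v,\dd b_{v'}}-\ip{b_{v'},\dd b_v}\bigr)
=k\int_{\hat\Sigma}\ip{\dd b_v,\dd b_{v'}}=\AB(\partial_vA,\partial_{v'}A)\,.
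\]
The form $\AB$ is constant on a vector space, hence exact, so the choice of the
disc does not matter.
\end{proof}

\section{Equivariant bundles on a branched cover}\label{sec:bundles}

In this section $\cT\ne\emptyset$. Choose $d\ge4$ with $d\la_i/k\in Q^\vee$ for
$i=0,\dots,n$. Let $Y\to\bP^1$ be the Galois cover with group
$\Gamma=H_1(\bP^1\setminus\{z_0,\dots,z_n\},\bZ/d)$. It has ramification index
$d$ over each $z_i$ and genus at least 2.

The gauge transformation $\exp(t_i\la_i/k)$ is single-valued around each point
of $Y$ over $z_i$. Using these as transition functions, we obtain a
$\Gamma$-equivariant $G$-bundle $\cP\to Y$ to which every standard connection
extends. Let $\cA$ be the affine space of $\Gamma$-invariant connections on
$\cP$, with the usual Sobolev completions \cite[\S14]{AB}. It has the complex
structure $*$, for which $a\mapsto a^{0,1}$ is complex linear. The form $\AB$
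extends to it as $\frac k{|\Gamma|}\int_Y\ip{a,a'}$, and $\AB(a,*a)>0$ for
$a\ne0$.

Each $x\in\cT$ defines an equivariant flat bundle $E_x\cong\cP$. We use the
same symbol for the associated holomorphic $G_\bC$-bundle. A tangent vector $v$
at $x$ lifts to a variation of the flat connection, and we define $[v]$ to be
the harmonic part of that variation. This completes the definition
\eqref{eq:pol}. It is independent of $d$, since pullback along a holomorphic
map of curves preserves harmonic 1-forms and commutes with $*$.

\subsection*{The algebraic line bundle}

Let $\Bun$ be the stack of $\Gamma$-equivariant $G_\bC$-bundles on $Y$ with the
same isotropy actions as $\cP$. Let $\Bun_B$ be the stack of $G_\bC$-bundles on
$\bP^1$ with Borel reductions at the $z_i$. Put $\la_0'=\nu^*$ and
$\la'_i=\la_i$ for $i\ge1$. Pulling back to $Y$ and modifying by
$w^{d\la_i'/k}$, where $w^d$ is a local coordinate at $z_i$, defines a morphism
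$f:\Bun_B\to\Bun$. By \cite[Thm.\,5.3.1]{BS}, whose proof is local at the
branch points, $f$ amounts to enlarging the Iwahori subgroup at $z_i$ to the
parahoric subgroup of $\la_i'/k$. So $f$ is smooth, projective and surjective,
and its fibres are products of flag manifolds. In particular, $\Bun$ is smooth
and irreducible.

By \cite{LS}, line bundles on $\Bun_B$ are classified by a level and $n+1$
weights. The sections of the bundle $\cL_B$ with label
$(k;\la_0',\dots,\la_n')$ form the space of conformal blocks. Let $\Det$ be the
line bundle on $\Bun$ with fibre $\det H^0(Y,\ad E)\otimes\det
H^1(Y,\ad E)^{-1}$, and let $h^\vee$ be the dual Coxeter number.

\begin{Lem}\label{lem:root}
There is a line bundle $\cL$ on $\Bun$ with $f^*\cL\cong\cL_B$ and
$\cL^{2h^\vee|\Gamma|}\cong\Det^{-k}$. For all $\ell\ge1$, the space
$H^0(\Bun,\cL^\ell)$ is the space of conformal blocks for the data rescaled by
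$\ell$.
\end{Lem}

\begin{proof}
Let $(\alpha,j)$ be a simple affine root, so that either $\alpha$ is simple and
$j=0$, or $(\alpha,j)=(-\vartheta,1)$. Its ${\rm SL}_2$ sweeps out a rational
curve in the affine flag manifold at $z_i$, hence in $\Bun_B$. The degrees on
these curves determine the label of a line bundle. The degree of $\cL_B$ is
$2(jk+\ip{\alpha,\la_i'})/\ip{\alpha,\alpha}$.

Under $f$, the curve modifies a fixed bundle on $Y$ at each of the $|\Gamma|/d$
points over $z_i$. It does so along the ${\rm SL}_2$ of the affine root
$(\alpha,j')$, where $j'=d\,(j+\ip{\alpha,\la_i'}/k)\ge0$. Such a curve has
degree $2j'/\ip{\alpha,\alpha}$ with respect to the ample generator on the
affine Grassmannian. The bundle $\Det^{-1}$ restricts to the $2h^\vee$-th power
of that generator \cite{KNR}. Comparing degrees gives
$f^*\Det^{-k}\cong\cL_B^{2h^\vee|\Gamma|}$.

It follows that $\cL_B$ is trivial on the fibres of $f$, so it descends. The
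remaining claims follow from $f_*\mathcal O=\mathcal O$.
\end{proof}

\subsection*{Comparison with the fusion bundle}

A smooth chart of $\Bun$ is locally given by a holomorphic map to $\cA$. Since
its Kodaira--Spencer map is onto, acting with the complexified gauge group
turns this map into a submersion. Line bundles and sections on open substacks
of $\Bun$ therefore pull back to gauge-equivariant holomorphic objects on open
subsets of $\cA$.

On the space of all connections on $\cP$, Quillen's metric on $\Det^{-1}$ is
invariant under unitary gauge transformations and has curvature
$2h^\vee\int_Y\ip{a,a'}$ \cite{Qu}. By Lemma~\ref{lem:root}, it induces an
invariant metric on the pullback of $\cL$ to $\cA$, with curvature $\AB$.

At flat connections, the infinitesimal gauge action on $\Det$ is horizontal.
Indeed, the vertical part of the action is an equivariant moment map, and so is
a multiple of the curvature of the connection \cite[\S9]{AB}. Their difference
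is a character of the perfect Lie algebra $C^\infty(Y,\mathfrak g)$, hence
zero. Horizontality passes to the root $\cL$.

Now let $S\to\cT$ be a smooth map. The family $E_x$ lifts to $\cA$ locally on
$S$, and two lifts differ by a family of gauge transformations. By
horizontality, the local pullbacks of $\cL$ glue to a Hermitian line bundle
with connection on $S$, which has fibres $\cL|_{E_x}$.

\begin{Prop}\label{prop:compare}
For connected $S$, this bundle is isomorphic to $\cF$ as a Hermitian line
bundle with connection. Moreover, $\chi_x=1$ if and only if $K_x$ acts
trivially on $\cL|_{E_x}$.
\end{Prop}

\begin{proof}
Lift a loop in $S$ as in Proposition~\ref{prop:area}. The lift bounds a disc in
the affine space of standard connections, which lies in $\cA$. The holonomy of
$\cL$ is $\exp(2\pi i\int\AB)$ over this disc, and so it equals that of $\cF$.
This gives the isomorphism. For a path $h_t$ in $G$ starting at $e$, the
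isomorphisms $h_t:E_x\to E_{\Ad_{h_t}x}$ lift the path $\Ad_{h_t}x$ to a
constant path in $\cA$. Parallel transport along orbits is therefore given by
the action of $G$, which proves the last claim.
\end{proof}

We fix such an isomorphism over $\cT^\circ$. It is unique up to a phase.

\subsection*{The moduli space}

Let $\Bss\subset\Bun$ be the open substack where the underlying bundle on $Y$
is semistable. The next proposition collects known facts, cf.\
\cite[\S9]{Te} and \cite{TW,BS}. Some of these sources restrict the genus of
the base or the weights, so we derive it from the theory on $Y$.

\begin{Prop}\label{prop:moduli}
\begin{itemize}
\item[(a)] There is a good moduli space $\pi:\Bss\to M$, with $M$ an
irreducible normal projective variety. For some $q\ge1$, we have
$\cL^q|_{\Bss}=\pi^*\Theta$ with $\Theta$ ample, and there are finitely many
$\tau_j\in H^0(\Bun,\cL^q)$ with no common zero on $\Bss$.
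\item[(b)] The closed points of $\Bss$ are the $E_x$, the group
${\rm Aut}(E_x)$ is the complexification of $K_x$, and $x\mapsto\pi(E_x)$
induces a homeomorphism $\cT/G\to M$.
\item[(c)] The set $\cT^\circ$ is the preimage of a smooth dense Zariski-open
subset $M^\circ\subset M$. It is a connected manifold, and
$\cT^\circ\to M^\circ$ is a submersion with differential $v\mapsto[v]^{0,1}$.
\end{itemize}
\end{Prop}

\begin{proof}
For bundles on $Y$ without a $\Gamma$-action, Ramanathan \cite{Ra} constructed
a projective good moduli space $M_Y$, whose closed points are the bundles with
a flat $G$-connection. A power of $\Det^{-1}$ descends to an ample bundle on
$M_Y$, and there are sections of a power of $\Det^{-1}$ on the whole stack with
no common semistable zero \cite{Fa}. Forgetting the $\Gamma$-action is an
affine morphism. So $\Bss$ has a good moduli space $M$, affine over $M_Y$
\cite{Al}. It is irreducible and normal because $\Bun$ is irreducible and
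smooth.

The Yang--Mills flow of a semistable connection stays in its complex gauge
orbit and converges to a flat connection \cite{Rd,Tr}. It commutes with
$\Gamma$. Hence every point of $\Bss$ specialises to some $E_x$. Conversely,
the bundle underlying $E_x$ is a closed point. The $\Gamma$-structures on a
fixed bundle fall into open, hence closed, orbits of its automorphism group,
because $H^1(\Gamma,-)$ vanishes on complex representations. So $E_x$ is
closed. Holomorphic isomorphisms between flat unitary bundles are parallel.
This gives ${\rm Aut}(E_x)$, and shows that $E_x\cong E_{x'}$ only for
conjugate $x,x'$. Thus $\cT/G\to M$ is a continuous bijection from a compact
space to a Hausdorff one, which proves (b). In particular, $M$ is complete,
hence finite over $M_Y$. We obtain $\Theta$ and the $\tau_j$ by pullback, which
proves (a).

For (c), put $K=K_x$ and $U=H^1(Y,\ad E_x)^\Gamma$. By Luna's slice theorem
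\cite{AHR}, $\pi$ is modelled near $E_x$ on $[U/K_\bC]\to U/\!/K_\bC$. The
locus $M^\circ$ of minimal stabilisers is Zariski open and dense, and on it
$U/\!/K_\bC=U^K$. So $M^\circ$ is smooth with tangent space $U^K$, and the
differential of a classifying map is the $K$-invariant part of the
Kodaira--Spencer class.

Let $x\in\cT^\circ$, and let $Z$ be the centraliser of $K$. On the manifold of
tuples in $\prod_{i=0}^n\cC_{\la_i}$ with stabiliser $K$, consider the map
$g_0^{-1}g_1\cdots g_n$ to $Z$. The cokernel of its differential is the
subspace of ${\rm Lie}\,Z$ fixed by all $g_i$, which is ${\rm Lie}(Z\cap K)$.
The map therefore has constant rank. Its fibre over $e$ is a manifold, tangent
to all $K$-invariant cocycles of the orbifold fundamental group, and $G$ sweeps
this fibre out to $\cT^\circ$. Hence $\cT^\circ$ is a manifold and the $[v]$
fill the space of $(K\times\Gamma)$-invariant harmonic forms. By Hodge theory,
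$[v]\mapsto[v]^{0,1}$ identifies this space with $U^K$. Connectedness follows
from that of $M^\circ$ and $G$.
\end{proof}

\section{The fusion 2-morphisms}\label{sec:fusion}

We keep the assumption $\cT\neq\emptyset$ for the first two lemmas. Let $s$ be
an algebraic section of $\cL$ over the preimage of an open subset of $M$. Then
$x\mapsto s(E_x)$ is a smooth 2-morphism on the corresponding part of
$\cT^\circ$, and it is polarised. Indeed, the pullback of $s$ to $\cA$
satisfies $\nabla_{*a}s=i\nabla_as$. At a flat connection, its derivative
vanishes in gauge directions, so $\nabla_vs=\nabla_{[v]}s$. If $s$ is defined
on all of $\Bss$, then $|s|$ is continuous on the compact space $\cT$, and the
2-morphism is bounded.

\begin{Lem}\label{lem:descent}
Let $x\in\cT$ with $\chi_x=1$. Then $\cL$ has a nowhere vanishing section over
$\pi^{-1}(M')$ for some Zariski neighbourhood $M'$ of $\pi(E_x)$. Moreover,
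$H^0(\Bss,\cL^{1+jq})\ne0$ for all large $j$.
\end{Lem}

\begin{proof}
By Propositions~\ref{prop:compare} and \ref{prop:moduli}(b), ${\rm Aut}(E_x)$
acts trivially on $\cL|_{E_x}$. The point $E_x$ is closed and $\pi_*$ is exact,
so the coherent sheaf $\pi_*\cL$ surjects onto $\cL|_{E_x}$. Choose a local
section that does not vanish at $E_x$. Its zero locus is closed and misses
$E_x$, so it misses the whole fibre of $\pi$ through $E_x$. As $\pi$ is a
closed map, this gives $M'$. For large $j$, the non-zero sheaf
$\pi_*\cL\otimes\Theta^j=\pi_*\cL^{1+jq}$ is globally generated.
\end{proof}

The next argument adapts the boundedness method of Guillemin and Sternberg
\cite{GS}. That the first map is bijective is also contained in \cite{Te}.

\begin{Lem}\label{lem:bij}
The restriction maps $H^0(\Bun,\cL)\to H^0(\Bss,\cL)\to\cH_{\vec\la}^\nu$ are
bijective.
\end{Lem}

\begin{proof}
The first map is injective because $\Bun$ is smooth and irreducible. If $s$ is
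in the kernel of the second, then $s^q$ is the pullback of a section of
$\Theta$ that vanishes on $M^\circ$, so $s=0$. It remains to show that the
composite is onto.

Let $\varphi\in\cH_{\vec\la}^\nu$ with $\varphi(x)\ne0$ for some
$x\in\cT^\circ$. Since $\varphi$ is parallel along the orbit of $x$, we have
$\chi_x=1$. Lemma~\ref{lem:descent} gives a nowhere vanishing section $s_0$
over $\pi^{-1}(M')$, and we may assume $M'\subset M^\circ$. Both $\varphi$ and
$s_0$ satisfy \eqref{eq:pol}. By Proposition~\ref{prop:moduli}(c),
$\varphi/s_0$ is the pullback of a holomorphic function $F$ on $M'$. Put
\[
\hat\varphi=(\pi^*F)\,s_0\,.
\]
This is a holomorphic section of $\cL$ over $\pi^{-1}(M')$.

The function $\sum_j|\tau_j|^2$ is positive and continuous on $\cT$, and
$\varphi$ is bounded. Hence $|\varphi|^{2q}\le C\sum_j|\tau_j|^2$ on
$\cT^\circ$ for some constant $C$. Both $\hat\varphi^{\,q}$ and the $\tau_j$
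are pullbacks of sections of $\Theta$. The ratio
$|\hat\varphi|^{2q}/\sum_j|\tau_j|^2$ is therefore independent of the metric
and constant on the fibres of $\pi$. Each fibre contains some $E_{x'}$, so
\begin{equation}\label{eq:bound}
|\hat\varphi|^{2q}\le C\sum_j|\tau_j|^2\qquad\text{on all of }\pi^{-1}(M')\,.
\end{equation}
In particular, $\hat\varphi^{\,q}$ descends to a holomorphic section of
$\Theta$ over $M'$ which is locally bounded on $M$. As $M$ is normal and
projective, this section extends to $M$ and is algebraic.

Take a connected smooth chart of $\Bun$ on which $\cL$ is trivial. On a dense
Zariski-open subset, $\hat\varphi$ is a holomorphic $q$-th root of a rational
function. It is then itself rational, since the algebraic and analytic
connected components of the cyclic cover coincide. The $\tau_j$ are regular on
the whole chart, so \eqref{eq:bound} shows that $\hat\varphi$ has no poles.
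These extensions agree on overlaps and define a section of $\cL$ over $\Bun$.
Its restriction to $\cT^\circ$ equals $\varphi$ on a dense subset, hence
everywhere.
\end{proof}

Both lemmas also apply to the rescaled data, with $\cL^\ell$, $\cF^\ell$ and
$\chi_x^\ell$ in place of $\cL$, $\cF$ and $\chi_x$.

\subsection*{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $\cT=\emptyset$, both spaces vanish by \eqref{eq:polytope}. Otherwise,
combine Lemmas~\ref{lem:root} and \ref{lem:bij}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By \eqref{eq:polytope}, tuples with $\cT=\emptyset$ belong to none of $V$,
$V_\cG$ and $V_\infty$. So let $\cT\ne\emptyset$, and put
$\Lambda=\{\ell\ge1\mid N_{\vec\la}^\nu(\ell)\ne0\}$. A product of non-zero
sections on $\Bun$ is non-zero, so $\Lambda$ is closed under addition.

(a) If $1\in\Lambda$, then all $\ell\ge1$ lie in $\Lambda$. Thus
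$V\subset V_\infty$. Suppose $\ell,\ell+1\in\Lambda$, and choose non-zero
sections of $\cL^\ell$ and $\cL^{\ell+1}$. By Lemma~\ref{lem:bij}, their
product is non-zero at some $x\in\cT^\circ$. Both sections are parallel along
the orbit of $x$, so $\chi_x^\ell=\chi_x^{\ell+1}=1$ and $\chi_x=1$. Thus
$V_\infty\subset V_\cG$. Conversely, let $\chi_x=1$ for some $x\in\cT$. By
Lemmas~\ref{lem:descent} and \ref{lem:bij}, $\Lambda$ contains $1+jq$ for large
$j$. It also contains $q$. A semigroup with two coprime elements contains all
large integers, so $V_\cG\subset V_\infty$.

(b) Belkale's quantum saturation theorem \cite[Thm.\,1.2 and \S4.1]{Be1} states
that, for $\SU(r)$, the conditions $\cT\ne\emptyset$ and
$\nu-\sum_i\la_i\in Q$ imply $N_{\vec\la}^\nu\ne0$. With
Corollary~\ref{cor:SU}, this gives $V_\cG\subset V$. The other inclusion is
(a), and the statement about every orbit is again Corollary~\ref{cor:SU}.

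(c) Suppose a fusion 2-isomorphism exists over $\cT^\circ$. Then $\Omega=0$
there. By Proposition~\ref{prop:compare}, $\Omega(v,v')=\AB([v],[v'])$, and
this is positive if $[v']=*[v]\ne0$. So all $[v]$ vanish, and $M$ is a point.
Then $\cT$ is a single orbit and polarised means parallel. Every $\cF^\ell$ is
trivial as a bundle with connection, so Theorem~\ref{thm:mult} gives
$N_{\vec\la}^\nu(\ell)=1$.

Conversely, suppose that all $N_{\vec\la}^\nu(\ell)$ equal 1.
Lemma~\ref{lem:bij} gives $\dim H^0(M,\Theta^j)=1$ for all $j\ge1$. As $\Theta$
is ample, $M$ is a point. A non-zero element of $\cH_{\vec\la}^\nu$ is then a
multiple of a fusion 2-isomorphism. For $\SU(r)$, the quantum Fulton theorem
states that $N_{\vec\la}^\nu=1$ implies $N_{\vec\la}^\nu(\ell)=1$ for all
$\ell$; see \cite{Be2,BK}, and \cite{BGM} for this formulation.

(d) We use a known failure of saturation \cite{KM}. Let $\mu$ be the highest
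weight of the 7-dimensional representation of $G_2$, and take
$\la_1=\la_2=\vartheta$ and $\nu=\mu$. For $k\ge4$ we have
$\ip{\la_1+\la_2,\vartheta}\le k$, so $N_{\vec\la}^\nu(\ell)$ is a tensor
product multiplicity \cite{Bv}. Let $\alpha_1$ be the short simple root, which
is orthogonal to $\vartheta$, and let $\alpha_2$ be the long one. By
self-duality and the highest-weight description of tensor products,
$N_{\vec\la}^\nu(\ell)$ is the dimension of the space of zero-weight vectors in
the irreducible module of highest weight $\ell\mu$ that are killed by
$e_{\alpha_1}$ and $e_{\alpha_2}^{\ell+1}$. The second condition is automatic,
as $(\ell+1)\alpha_2$ is longer than $\ell\mu$. So $N_{\vec\la}^\nu(\ell)$ is
the multiplicity of the weight $0$ minus that of $\alpha_1$. For $\ell=1,2,3$,
the modules have dimensions $7$, $27$, $77$, and these differences are $1-1$,
$3-2$, $5-4$. Hence $\Lambda=\{2,3,\dots\}$, and the triple lies in
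$V_\infty\setminus V=V_\cG\setminus V$.
\end{proof}

\begin{Rem}
Outside type $A$, the gerbe can detect more than the centre of $G$. Let $G$ be
of type $D$ or $E$, let $k=n=2$, and take all three weights equal to
$\vartheta$. The condition for $L=G$ holds, as $\vartheta\in Q$. Choose
orthogonal roots $\beta_1,\dots,\beta_4$ in a $D_4$ subsystem whose sum is
$2\beta$ for a root $\beta$. Let $L$ be generated by $T$ and the four
corresponding copies of $\SU(2)$. Let $\tilde g_1$ and $\tilde g_2$ be the
diagonal images of the quaternions $\mathbf i$ and $\mathbf j$. Then
$\xi_0=\xi_1=\xi_2=\beta/2$, so $(g_1,g_2)\in\cT$ and
$\delta_L=-\beta\notin Q_L$.

Every point of $\cT$ is a pair of involutions whose product is an involution.
Such a pair commutes, so it lies in a maximal torus. Hence $\cT$ has finitely
many orbits and, being connected, only one. Proposition~\ref{prop:orbit} and
Theorem~\ref{thm:mult} give $N_{\vartheta,\vartheta}^\vartheta=0$. For $E_8$,
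this agrees with the Ising fusion rules at level 2.
\end{Rem}

\begin{Rem}
We have not determined which groups other than $\SU(r)$ and $G_2$ satisfy
$V=V_\cG$ at all levels. Nor do we express $N_{\vec\la}^\nu$ as a number of
submanifolds of $\cT$ that carry a 2-isomorphism. For $\SU(r)$, the fusion
polytopes and toric degenerations recently constructed by Fei \cite{Fe} may
lead to such a count.
\end{Rem}

\end{document}
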